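\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\ZF}{{\rm ZF}}
\newcommand{\GBC}{{\rm GBC}}
\newcommand{\KM}{{\rm KM}}
\newcommand{\Ord}{\mathord{{\rm Ord}}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\of}{\subseteq}
\newcommand{\restrict}{\mathord{\upharpoonright}}
\newcommand{\below}{\trianglelefteq}
\newcommand{\concat}{{}^\smallfrown}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\height}{ht}

\title[Inner-model reflection is not first-order]{Inner-model reflection is not first-order expressible}
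\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inner-model reflection principle of Barton, Caicedo, Fuchs, Hamkins, Reitz and Schindler requires every first-order truth of the universe, parameters allowed, to hold in some proper inner model. We answer their question by showing that the principle is not first-order expressible. Every countable model of \ZFC\ has a class-forcing extension that is the first-order part of two models of \GBC, only one of which satisfies the principle. The disagreement concerns a $\Pi_2$ assertion, which is the least complexity possible, and it can also occur between models of Kelley-Morse set theory. Moreover, the principle is universal for $\Sigma^1_1$ assertions: given any such assertion about a countable model of \ZFC, there is an extension in which, however the classes are chosen, inner-model reflection holds exactly when the assertion has an amenable witness among them.
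\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

A model of set theory can survey its rank-initial segments, and by the results of set-theoretic geology \cite{FHR} it can survey its grounds as well. Its inner models are another matter, since these may depend on the classes that are supplied along with the sets. In this article we determine how that dependence affects the first of the following principles, which are due to Barton, Caicedo, Fuchs, Hamkins, Reitz and Schindler \cite{BCFHRS}.

\begin{definition}\
\begin{enumerate}
\item \emph{Inner-model reflection} is the schema stating, for each first-order formula $\varphi$, that if $\varphi(c)$ is true, then it holds in some proper inner model of \ZFC\ containing $c$.
\item \emph{Ground-model reflection} requires in addition that the universe be a set-forcing extension of this inner model.
\item The \emph{lightface} principles are the restrictions of these schemas to sentences.
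\end{enumerate}
\end{definition}

It is shown in \cite{BCFHRS} that both principles can be forced, and that inner-model reflection follows from several large cardinal hypotheses, among them the indiscernibility hypothesis of Vickers-Welch \cite{VW}. Enayat \cite{Enayat} later obtained it in the $\omega$-standard models of his set theory with a class of indiscernibles.

Ground-model reflection is a first-order schema. Inner-model reflection is formulated in G\"odel-Bernays set theory \GBC, and the authors of \cite{BCFHRS} expected this to be unavoidable. Assuming a truth predicate for $L$, they produced two models of \GBC\ with the same sets that disagree on whether a certain sentence has a proper inner model \cite[theorem 6.1]{BCFHRS}. That sentence is false in the models themselves, however, and both of them satisfy inner-model reflection. They asked whether two models of \GBC\ with the same sets can disagree on the principle itself \cite[question 6.2]{BCFHRS}. They also left open whether a true sentence can hold in a proper inner model without holding in a definable one. We know of no subsequent answer to either question.

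We answer both affirmatively, with no hypothesis beyond the consistency of \ZFC. By a \emph{realization} of a model $M\models\ZFC$ we mean a collection $\cS$ of subsets of $M$ for which $\langle M,\in,\cS\rangle\models\GBC$. Our main results are these.
\begin{enumerate}
\item Every countable model of \ZFC\ has a class-forcing extension with two realizations, only one of which satisfies inner-model reflection. In the other, a $\Pi_2$ assertion fails to reflect, and $\Pi_2$ cannot be replaced here by $\Sigma_2$. If Kelley-Morse set theory \KM\ is consistent, there is an example in which both realizations satisfy \KM. See corollary \ref{cor:answer} and observation \ref{obs:sigma2}.
\item Given any $\Sigma^1_1$ assertion about a countable model $U\models\ZFC$, there is a class-forcing extension $M$ such that, in \emph{every} realization of $M$, inner-model reflection is equivalent to the existence of a witness to that assertion amenable to $U$. See corollary \ref{cor:universal}.
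\end{enumerate}
As in \cite[theorem 6.1]{BCFHRS}, our inner models come from restricting a class product to an undefinable class of coordinates. The new difficulty is to make these restrictions resemble the whole universe, while ensuring that no other proper inner model does.

All ground models below are countable, so that generic filters exist. They need not be well-founded, and words such as ``finite'' are meant in the sense of the model. We use the following known results.
\begin{enumerate}
\item[(a)] A class forcing is \emph{pretame} if for every condition $p$ and set-indexed sequence of dense classes $D_i$, there are $q\leq p$ and a sequence of sets $d_i\of D_i$, each predense below $q$. Pretame forcing satisfies the forcing theorem, by a result of Stanley. It is \emph{tame} if it also forces the power set axiom, and tame forcing preserves both \GBC\ and \KM. See \cite{Friedman,HKS,Antos}.
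\item[(b)] If $\langle U,\in,A\rangle$ satisfies \ZFC\ in the language with a predicate for $A$, then $U$ has a class-forcing extension $L[r]\models\ZFC$, with $r\of\omega$, in which $U$ and $A$ are definable from $r$. This is Jensen's coding theorem \cite{BJW}, \cite[chapter 4]{Friedman}, applied after adding a generic class of ordinals from which $U$ is constructible.
\item[(c)] If \KM\ is consistent, then so is $\KM+V=L$, by Marek-Mostowski \cite{MM}.
\item[(d)] If $V=L[a]$ for a set of ordinals $a$, and $\kappa=\lambda^+$ for an infinite cardinal $\lambda\geq\sup a$, then $\kappa^{<\kappa}=\kappa$ and $\diamondsuit$ holds on every stationary subset of $\kappa^+$. This is the relativization of the theorems of G\"odel and Jensen for $L$.
\end{enumerate}

In \S\,\ref{sec:forcing} we describe a general forcing construction that controls the inner models of one particular assertion. In \S\,\ref{sec:two} we apply it to an $\Ord$-tree and answer the questions above. A second application in \S\,\ref{sec:universality} gives the universality theorem. As a by-product, it removes the large cardinals from the separation of the two reflection principles in \cite[\S\,3]{BCFHRS}. We close with a question about \KM.

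\section{Forcing control of inner models}\label{sec:forcing}

Let us begin with a supply of trees that acquire exactly one branch when we force with them. Trees of this kind are well known; see Fuchs-Hamkins \cite{FH} for the unique branch property and Brodsky-Rinot \cite{BR} for much more general constructions. We include the argument for convenience.

\begin{lemma}\label{lem:trees}
Suppose that $\kappa=\kappa^{<\kappa}$ is uncountable and that $\diamondsuit$ holds on the ordinals of cofinality $\kappa$ below $\kappa^+$. Then there is a tree $R\of 2^{<\kappa^+}$ of height and size $\kappa^+$ such that:
\begin{enumerate}
\item every node splits and has extensions on all higher levels, and $R$ is closed under unions of chains of length less than $\kappa$;
\item $R$ is $\kappa^+$-c.c.; and
\item $R$ has no cofinal branch in $V$, and a generic branch $b$ is the only cofinal branch in $V[b]$.
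\end{enumerate}
\end{lemma}

\begin{proof}
We build levels of size at most $\kappa$. At successor levels take both extensions of every node, and at limit levels of cofinality less than $\kappa$ take all branches through the tree built so far. For distinct nodes $s,t$ of equal length, let $R(s,t)$ consist of the pairs of nodes of equal length extending $s$ and $t$, respectively.

Suppose that $\alpha$ has cofinality $\kappa$ and that the diamond sequence predicts such nodes $s,t$ and a dense subset $D$ of the part of $R(s,t)$ below $\alpha$. List the nodes below $\alpha$ as $w_i$ for $i<\kappa$, and extend each to be at least as long as $s$. Now extend all of them in $\kappa$ further steps, so that their lengths tend to $\alpha$. Devote one step to each pair $(i,j)$ with $s\of w_i$ and $t\of w_j$, extending these two nodes to a pair in $D$. At limit steps take unions, which are nodes below $\alpha$ since $\alpha$ has cofinality $\kappa$. The resulting branches form level $\alpha$. If there is no such prediction, do the same without regard to $D$. This gives (1).

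Any dense open $D\of R(s,t)$ restricts to a dense set below $\alpha$ for club many $\alpha$, and it is predicted at one such $\alpha$ of cofinality $\kappa$. Thus every dense open subset of $R(s,t)$ contains a whole level. Applying this to the pairs in $R(\langle0\rangle,\langle1\rangle)$ with both coordinates in a given dense open subset of $R$, we see that the latter set contains a whole level of $R$. This gives (2).

Suppose that $c\neq b$ is a cofinal branch in $V[b]$, and let $s\of b$ and $t\of c$ be distinct nodes of equal length. The pair $(b,c)$ passes through every level of $R(s,t)$, and so it is $V$-generic for the product of the cones above $s$ and $t$. Hence $c$ is $V[b]$-generic for an atomless forcing, which is absurd. Since $b\notin V$, this proves (3).
\end{proof}

For the rest of this section, work in a model of \GBC\ in which $V=L[a]$ for a set of ordinals $a$. Enumerate $V$ as $\langle x_i\mid i\in\Ord\rangle$, first by rank and then by the order of constructibility from $a$, and write $\prec$ for the resulting well-order. For $x=x_i$ let
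$$\kappa_x=\bigl(\beth_{\sup a+\omega\cdot(i+1)}\bigr)^+,$$
and let $R^x$ be the $\prec$-least tree as in lemma \ref{lem:trees} for $\kappa_x$. These cardinals grow fast enough that
\begin{equation}\label{eq:growth}
\kappa_x>|V_{\rank x}|\qquad\text{and}\qquad\kappa_x>\Bigl|\prod_{y\prec x}R^y\Bigr|.
\end{equation}
The assignment $x\mapsto R^x$ is defined in $L[a]$ from $a$, so it is the same in every model with the same ordinals that contains $a$. We shall force branches through some of these trees, chosen according to a system of the following kind.

\begin{definition}\label{def:system}
A \emph{system} consists of a class of sequences of ordinal length closed under initial segments, called \emph{candidates}; a partial order $\below$ on the candidates; a class of candidates of successor length, called \emph{active}; and a non-empty class of candidates, called \emph{states}. The first three must be definable in $V$ without parameters, while the states may form any class. We require:
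\begin{enumerate}
\item If $g\below h$, then $g$ and $h$ have the same length, $g\restrict\xi\below h\restrict\xi$ for all $\xi$, $h$ is active if $g$ is, and $g$ is a state if $h$ is. Each candidate has only a set of $\below$-predecessors.
\item The states are closed under initial segments and under unions of increasing set-length sequences, and every state extends to arbitrarily long active states.
\end{enumerate}
\end{definition}

Fix a system, and for a candidate $h$ let
$$N(h)=\{\,u\mid u\text{ is active, }\dom u\leq\dom h\text{ and }u\below h\restrict\dom u\,\}.$$
If $g\below h$, then $N(g)\of N(h)$. If $h\of k$, then $N(h)$ consists of the members of $N(k)$ of length at most $\dom h$. For sequences $H,H'$ of length $\Ord$ whose initial segments are states, we put $N(H)=\bigcup_\xi N(H\restrict\xi)$, and we write $H'\below H$ if $H'\restrict\xi\below H\restrict\xi$ for all $\xi$.

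For a state $h$, let $\P(h)=\prod_{u\in N(h)}R^u$, with full support. The forcing $\Q$ associated with the system consists of the pairs $(h,p)$, where $h$ is a state and $p\in\P(h)$. We put $(k,q)\leq(h,p)$ if $h\of k$ and $p(u)\of q(u)$ for all $u\in N(h)$. Taking unions shows that $\Q$ is countably closed.

The part of $\Q$ below $h$ factors as $\P(h)\times\Q_h$, where $\Q_h$ consists of the pairs $(k,q)$ with $k\supseteq h$ a state and $q\in\prod_{u\in N(k)\setminus N(h)}R^u$. Call $h$ \emph{full} if it has limit length and $N(h)\of V_{\dom h}$. By closing off in $\omega$ steps, every state extends to arbitrarily long full states. The next lemma is Easton's factoring argument.

\begin{lemma}\label{lem:reduction}
Suppose that $h$ is full and that $\langle D_i\mid i\in I\rangle$ is a sequence of dense open subclasses of $\Q$, with $|I|\leq|\dom h|$. Then there are densely many $(k,q)\in\Q_h$ such that, for every $i\in I$, the set
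$$\{\,r\in\P(h)\mid(k,r\cup q)\in D_i\,\}$$
is dense in $\P(h)$. Consequently, $\Q$ is tame.
\end{lemma}

\begin{proof}
Let $\lambda=|\P(h)|+|\dom h|$. Every coordinate $u$ of $\Q_h$ has rank greater than $\dom h$, so it follows all members of $N(h)$ in the order $\prec$. By \eqref{eq:growth} we have $\kappa_u>\lambda$, and so descending sequences in $\Q_h$ of length at most $\lambda$ have lower bounds. Build such a sequence with one step for each $(i,r)\in I\times\P(h)$, at which the current condition $(k,q)$ is strengthened so that $(k,r'\cup q)\in D_i$ for some $r'\leq r$. Any lower bound is as required.

For any $p\in\P(h)$, the members of $D_i$ of the form $(k,r\cup q)$ form a set predense below $(k,p\cup q)$. Thus $\Q$ is pretame. Apply the first statement to the classes deciding membership in a name for a subset of $\dom h$. We see that, below $h$, every subset of $\dom h$ in the extension is already added by the set forcing $\P(h)$. So the power set axiom is forced.
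\end{proof}

Let $G\of\Q$ be generic and let $M=V[G]$. The filter $G$ determines a sequence $H$ of length $\Ord$, whose initial segments are states and are active unboundedly often. It also determines a cofinal branch $b_u$ through $R^u$ for every $u\in N(H)$. By genericity, $G$ consists of all conditions $(h,p)$ with $h\of H$ and $p(u)\of b_u$ for every $u\in N(h)$.

If $h\below H\restrict\dom h$, then $G_h=\langle b_u\mid u\in N(h)\rangle$ is $V$-generic for $\P(h)$, since this is a factor of $\P(H\restrict\dom h)$. Any name mentions only a set of conditions, so $M=\bigcup_\xi V[G_{H\restrict\xi}]$.

\begin{lemma}\label{lem:branches}
Let $u$ be active. If $u\in N(H)$, then $b_u$ is the only cofinal branch through $R^u$ in $M$, and otherwise there is none. In either case $\kappa_u^+$ remains regular in $M$.
\end{lemma}

\begin{proof}
It suffices to prove this in $V[G_h]$ for all sufficiently long $h\of H$. Factor $\P(h)$ into the coordinates before $u$, the coordinate $u$ if it is present, and the coordinates after $u$. By \eqref{eq:growth}, the first factor has size less than $\kappa_u$, and the last is closed under descending sequences of length $\kappa_u^+$. By Easton's lemma \cite[lemma 15.19]{Jech}, every $\kappa_u^+$-sequence of elements of $V$ is already added by the first two factors. These preserve the regularity of $\kappa_u^+$.

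Now regard the small factor as being forced last. It adds no new cofinal branch through $R^u$, since one condition in its generic filter would decide unboundedly many initial segments of the branch. So every cofinal branch lies in $V[b_u]$ if $u\in N(H)$, and in $V$ otherwise. Apply lemma \ref{lem:trees}.
\end{proof}

In any model containing $a$, call an active sequence $u\in L[a]$ \emph{marked} if $R^u$ has a cofinal branch. Let $\sigma(a)$ be the following first-order assertion, in which activity and $N$ are computed in $L[a]$.
\begin{quote}
There are active sequences $h$ of arbitrarily large length such that the marked sequences of length at most $\dom h$ are exactly the members of $N(h)$.
\end{quote}
We refer to such an $h$ as a \emph{witness} for $\sigma(a)$. The assertion does not mention the class of states, so $a$ is its only parameter. It is true in $M$ by lemma \ref{lem:branches}.

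\begin{lemma}\label{lem:inner}
The classes $H$ and $G$, and a global well-order, are definable in $M$ from $a$. Furthermore, the following hold in every realization of $M$.
\begin{enumerate}
\item If $W$ is a proper inner model with $a\in W\models\sigma(a)$, then there is $H'\below H$, distinct from $H$ and with arbitrarily long active initial segments, such that the sequences marked in $W$ are the members of $N(H')$.
\item If $H'\below H$ and $H'\neq H$, then the filter
$$G'=\{\,(h,p)\in\Q\mid h\of H'\text{ and }p(u)\of b_u\text{ for all }u\in N(h)\,\}$$
gives rise to a proper inner model $V[G']\models\ZFC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be any inner model with $a\in W\models\sigma(a)$. Suppose that $g$ and $h$ are witnesses in $W$, with $\xi=\dom g\leq\dom h$. Since $g\in N(g)$ is marked in $W$, we have $g\below h\restrict\xi$. So $h\restrict\xi$ is active, belongs to $N(h)$, and is marked in $W$. Therefore $h\restrict\xi\below g$, and so $g=h\restrict\xi$.

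The witnesses thus cohere to a sequence $H'$ of length $\Ord$, and $N(H')$ is the class of sequences marked in $W$. Each witness is marked in $M$ as well, so $H'\below H$. In the case $W=M$ we have $H'=H$, and this defines $H$ from $a$. The branches $b_u$ are definable by uniqueness, and hence so is $G$. Ordering sets by their $\prec$-least names gives a global well-order.

If $H'=H$, then $W$ contains every $b_u$ for $u\in N(H)$. By uniqueness it can also define each sequence $G_{H\restrict\xi}$, and so $W=M$. This proves (1).

For (2), the class $V[G']$ is the increasing union of the uniformly definable inner models $V[G_{H'\restrict\xi}]$. By replacement, each of its subsets in $M$ is contained in one of these models, and hence in a rank-initial segment of that model. So $V[G']$ is almost universal and closed under the G\"odel operations, which makes it an inner model of \ZF\ \cite[theorem 13.9]{Jech}. It inherits the axiom of choice from the models in the union. Finally, choose an active $u\of H$ that is not an initial segment of $H'$. Then $u\notin N(H')$, by the antisymmetry of $\below$. By the product lemma, $b_u$ lies in none of the models $V[G_{H'\restrict\xi}]$.
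\end{proof}

In particular, the definable classes form a realization of $M$, which is contained in every other.

\section{Two realizations of one universe}\label{sec:two}

Next, we tie the inner models of $\sigma(a)$ to the branches of a tree. An \emph{$\Ord$-tree} will be a class $T\of2^{<\Ord}$, closed under initial segments, all of whose levels $T_\xi$ are non-empty.

The \emph{system of $T$} is defined as follows. The candidates are the sequences $h$ such that each $h(\xi)$ is a function from a set of binary sequences of length $\xi$ to the integers $\mathbb Z$. We abbreviate $h(\dom t)(t)$ by $h(t)$. The candidates of successor length are active, and $h$ is a state if $h(\xi)$ has domain $T_\xi$ for all $\xi<\dom h$. Put $g\below h$ if $g$ and $h$ have the same length and are defined on the same nodes, $g(t)\geq h(t)$ for all these nodes $t$, and the set
$$\Delta(g,h)=\{\,t\mid g(t)>h(t)\,\}$$
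satisfies two conditions:
\begin{enumerate}
\item[(i)] it has finite width, that is, there is a finite bound on the size of its antichains; and
\item[(ii)] the lengths of its members form a final segment of $\dom h$, possibly empty.
\end{enumerate}
If $g\below h\below k$, then $\Delta(g,k)=\Delta(g,h)\cup\Delta(h,k)$, so the relation is transitive. The remaining requirements of definition \ref{def:system} are immediate.

\begin{theorem}\label{thm:tree}
Suppose that $\langle V,\in,\cS\rangle\models\GBC$, that $V=L[a]$, and that $T\in\cS$ is an $\Ord$-tree. Let $M=V[G]$, where $G$ is $\cS$-generic for the forcing associated with the system of $T$.
\begin{enumerate}
\item The assertion $\sigma(a)$ is equivalent in \ZFC\ to a $\Pi_2$ assertion about $a$.
\item Any realization of $M$ that has a proper inner model $W$ with $a\in W\models\sigma(a)$ also has a cofinal branch through $T$.
\item If $T$ has a cofinal branch in $\cS$, then $\langle M,\in,\cS[G]\rangle$ satisfies inner-model reflection.
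\end{enumerate}
\end{theorem}

\begin{proof}
(1) In this system, an initial segment of a witness is again a witness if it has successor length. So $\sigma(a)$ says that for every $\xi$ there is a witness of length $\xi+1$. Let $\theta$ be a $\beth$-fixed point above $\xi$ and $\sup a$. Then $\theta$ is a $\beth$-fixed point in $L[a]$, and $V_\theta\cap L[a]=L_\theta[a]$. The candidates $u$ of length at most $\xi+1$ have rank below $\xi+\omega\cdot2$. Hence their indices in the enumeration, the cardinals $\kappa_u$, the trees $R^u$ and any branches through them all belong to $V_\theta$, where they are computed correctly. It follows that $\sigma(a)$ holds exactly when $V_\theta$ has witnesses of all successor lengths below $\theta$, for every $\beth$-fixed point $\theta>\sup a$. This is a $\Pi_2$ assertion.

(2) Let $H'$ be given by lemma \ref{lem:inner}(1), and let $\Delta=\{\,t\in T\mid H'(t)>H(t)\,\}$. Since $H'\neq H$, condition (ii) shows that $\Delta$ meets all sufficiently high levels. The width of $\Delta\cap2^{<\xi}$ is a non-decreasing function from $\Ord$ to $\omega$, and so it is bounded. Fix an antichain in $\Delta$ of maximum size. Every sufficiently long member of $\Delta$ extends a member of this antichain, and the members of $\Delta$ extending any one of them form a chain. One of these finitely many chains is cofinal, and its union is a branch through $T$.

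(3) Let $B\in\cS$ be a cofinal branch, and suppose that $M\models\varphi(c)$. Choose a name $\tau$ for $c$ and a condition $(h_0,p_0)\in G$ forcing $\varphi(\tau)$. Let $\beta$ exceed the lengths of $h_0$ and of all states occurring in $\tau$. For a state $h$, define
$$h^+(t)=\begin{cases}h(t)+1&\text{if $t\of B$ and $\dom t\geq\beta$,}\\ h(t)&\text{otherwise.}\end{cases}$$
The map $h\mapsto h^+$ permutes the states and commutes with restriction, and $h^+\below h$. Define $\pi(h,p)=(h^+,p\restrict N(h^+))$, so that $\pi\in\cS$.

Suppose that $(k^+,q)\leq\pi(h,p)$. Then $k\supseteq h$, $N(k^+)\of N(k)$ and $N(k^+)\cap N(h)=N(h^+)$. Let $p^*\in\P(k)$ agree with $q$ on $N(k^+)$, agree with $p$ on $N(h)\setminus N(h^+)$, and be trivial elsewhere. Then $(k,p^*)\leq(h,p)$ and $\pi(k,p^*)=(k^+,q)$. Consequently, the $\pi$-preimage of every dense class is dense.

Let $H'=H^+$, and let $G'$ be the filter of lemma \ref{lem:inner}(2). It contains the $\pi$-image of $G$, and so it is $\cS$-generic. It agrees with $G$ on the conditions whose states have length at most $\beta$. Thus $(h_0,p_0)\in G'$ and $\tau^{G'}=c$. So $\varphi(c)$ holds in $V[G']$, which is a proper inner model belonging to $\cS[G]$.
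\end{proof}

We now need a tree that has a branch in one collection of classes and persistently has none in another. We obtain it by factoring Cohen forcing into a tree followed by a branch, a device familiar from Kunen \cite{Kunen}. Write $s=^*t$ if the sequences $s$ and $t$ have the same length and differ at only finitely many places.

\begin{lemma}\label{lem:obstacle}
Suppose that $\langle V,\in,\cS\rangle\models\GBC$ and that $B\colon\Ord\to2$ is $\cS$-generic for $2^{<\Ord}$, ordered by extension. Let
$$T=\{\,t\in2^{<\Ord}\mid t=^*B\restrict\dom t\,\}.$$
Then $\cS[T]\of\cS[B]$ are tame forcing extensions of $\cS$ with no new sets. The tree $T$ has no cofinal branch in $\cS[T]$, nor in any extension of $\cS[T]$ by countably closed tame forcing.
\end{lemma}

\begin{proof}
The forcing $2^{<\Ord}$ is closed under descending sequences of any set length, so it is tame and adds no sets. Put $e'\leq^*e$ if $\dom e'\geq\dom e$ and $e'\restrict\dom e=^*e$. Any class that is dense open for $\leq^*$ is also dense open for extension, since we may make finite changes. It follows that $T$ is a generic filter for $\leq^*$, and that the intersection of set many $\leq^*$-dense open classes is $\leq^*$-dense. So this forcing too is tame and adds no sets.

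Suppose that $e_0$ forces, for $\leq^*$, that $\dot C$ is a cofinal branch through $\dot T$. Choose $e_{n+1}\leq^*e_n$, longer than $e_n$, deciding $\dot C\restrict\dom e_n$ to be some $c_n$. Since $c_n$ and $e_n$ are both forced into $\dot T$, we have $c_n=^*e_n$. Let $c=\bigcup_nc_n$, and obtain $e$ from $c$ by changing the digit at each ordinal $\dom e_n$. Then $e\leq^*e_n$ for all $n$, so $e$ forces that $c$ is an initial segment of $\dot C$. But $e\neq^*c$, so $e$ forces $c\notin\dot T$, a contradiction.

Now work in $\cS[T]$, and suppose that a condition $r$ in some countably closed tame forcing forces that $\dot C$ is a cofinal branch through $T$. Every condition below $r$ leaves $\dot C(\eta)$ undecided for unboundedly many $\eta$. Otherwise some extension of it would decide all of $\dot C$, giving a branch in $\cS[T]$. We may therefore choose two descending sequences $r_n$ and $r'_n$ below $r$, and increasing ordinals $\eta_n$, such that $r_n$ and $r_n'$ decide $\dot C(\eta_n)$ oppositely. Take a lower bound for each sequence that decides $\dot C\restrict\sup_n\eta_n$. This yields two nodes on the same level of $T$ that differ infinitely often, which is impossible.
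\end{proof}

\begin{theorem}\label{thm:two}
Every countable model of $\GBC+V=L[a]$ has two extensions $\langle M,\in,\cS_0\rangle$ and $\langle M,\in,\cS_1\rangle$, each obtained by two tame class forcings, with the same sets and with $\cS_0\of\cS_1$, such that:
\begin{enumerate}
\item inner-model reflection holds in $\langle M,\in,\cS_1\rangle$; and
\item some $\Pi_2$ assertion about $a$ is true in $M$ but holds in no proper inner model in $\cS_0$ containing $a$.
\end{enumerate}
If the original model satisfies \KM, then so do both extensions.
\end{theorem}

\begin{proof}
Let $\cS$ be the classes of the given model, and take $B$ and $T$ as in lemma \ref{lem:obstacle}. The forcing $\Q$ associated with the system of $T$ belongs to $\cS[T]$, and by lemma \ref{lem:reduction} it is tame over both $\cS[T]$ and $\cS[B]$. Let $G\of\Q$ be generic over $\cS[B]$, and hence also over $\cS[T]$. Put
$$M=V[G],\qquad\cS_0=\cS[T][G],\qquad\cS_1=\cS[B][G].$$
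Since $B$ is a cofinal branch through $T$, theorem \ref{thm:tree}(3) gives (1). Since $\Q$ is countably closed, $T$ has no cofinal branch in $\cS_0$. So theorem \ref{thm:tree}(1) and (2) give (2), with the assertion $\sigma(a)$. The last statement holds because tame forcing preserves \KM.
\end{proof}

\begin{corollary}\label{cor:answer}\
\begin{enumerate}
\item Every countable model of \ZFC\ has a class-forcing extension $M$ such that inner-model reflection holds in some realization of $M$, but fails for a $\Pi_2$ assertion in the realization consisting of the definable classes.
\item If the original model satisfies $V=L$, then the assertion can be a sentence. It is true in $M$ and in a proper inner model belonging to the first realization, but in no proper inner model definable in $M$ from parameters.
\item If \ZFC\ is consistent, then neither inner-model reflection nor its lightface form is equivalent over \GBC\ to any set of first-order sentences, or even of $\Pi^1_1$ sentences. If \KM\ is consistent, then the same holds over \KM.
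\end{enumerate}
\end{corollary}

\begin{proof}
For (1), pass by Jensen coding to a model $L[r]$, equip it with its definable classes, and apply theorem \ref{thm:two}. The definable classes of $M$ form a realization contained in $\cS_0$. For (2), omit the coding and take $a=\emptyset$. For (3), apply theorem \ref{thm:two} with $a=\emptyset$ to a countable model of $\GBC+V=L$, or of $\KM+V=L$. Every $\Pi^1_1$ sentence true in $\langle M,\in,\cS_1\rangle$ is true in $\langle M,\in,\cS_0\rangle$, but the lightface principle fails in the latter.
\end{proof}

The complexity of the assertion is optimal.

\begin{observation}\label{obs:sigma2}
Inner-model reflection for $\Sigma_2$ assertions is first-order expressible.
\end{observation}

\begin{proof}
Suppose that a proper inner model $W$ satisfies $\exists y\,\chi(y,c)$, where $\chi$ is $\Pi_1$. Let $x\in W$ be a set of ordinals coding $c$ and a suitable $y$. Then $L[x]\of W$ is proper, and it satisfies $\chi(y,c)$ by downward absoluteness. So it is enough to quantify over the inner models of the form $L[x]$.
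\end{proof}

\section{Universality of inner-model reflection}\label{sec:universality}

Lastly, let us show that inner-model reflection can simulate an arbitrary $\Sigma^1_1$ assertion. Theorem \ref{thm:tree} falls short of this in two ways. It concerns only branches through trees with set-sized levels, and its third part assumes that the branch was present before we forced. In the next theorem the assertion is arbitrary, and the classes may be chosen after the forcing.

A class $Z$ is \emph{amenable} to an inner model $V$ if $Z\of V$ and $Z\cap V_\alpha\in V$ for every $\alpha$. Here and below, $V_\alpha$ is computed in $V$.

\begin{theorem}\label{thm:universal}
Suppose that $\langle V,\in,A\rangle$ is a countable model of \ZFC\ in the language with a predicate for $A$, that $V=L[a]$, and that $\psi$ is a first-order sentence with predicates for $Z$ and $A$. Then there are a tame class-forcing extension $M$, in which $A$ is definable from $a$, and an assertion $\sigma(a)$ true in $M$, such that the following are equivalent for every realization $\cS$ of $M$.
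\begin{enumerate}
\item $\langle M,\in,\cS\rangle$ satisfies inner-model reflection.
\item There is a proper inner model $W\in\cS$ with $a\in W\models\sigma(a)$.
\item There is $Z\in\cS$, amenable to $V$, with $\langle V,\in,Z,A\rangle\models\psi$.
\end{enumerate}
\end{theorem}

\begin{proof}
We define a system in $V$. Its states will consist of stacks of guesses about $Z$, and passing to an inner model will amount to removing a coherent family of guesses from the tops of these stacks.

\smallskip\noindent\emph{The system.}
An \emph{approximation} is a structure $t=\langle V_\alpha,\in,z,y\rangle$ with $\alpha>0$ and $z,y\of V_\alpha$. Its height is $\height t=\alpha$, and it is \emph{accurate} if $y=A\cap V_\alpha$. Put $t<t'$ if $\height t<\height t'$, both structures satisfy $\psi$, and $t$ is a substructure of $t'$ for which all subformulas of $\psi$ are absolute. A \emph{label} is a pair $(t,\beta)$, where $t$ is an approximation and $\beta$ is an ordinal, called the \emph{deadline}. Labels are partially ordered by
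$$(t,\beta)<(t',\beta')\quad\Longleftrightarrow\quad t<t'\ \text{ and }\ \beta\leq\height t'.$$
A function $f$ from a set or class of ordinals to labels is \emph{nearly linear} if there is no sequence $\xi_0<\xi_1<\cdots$ in its domain with $f(\xi_{2n})$ and $f(\xi_{2n+1})$ distinct and incomparable for every $n<\omega$. This property passes to restrictions. It also holds of $f$ whenever it holds of the parts of $f$ below and from some ordinal.

A \emph{stack} is a finite sequence of labels, whose first entry is its \emph{top}. The candidates are the sequences of stacks. A candidate is active if it has a last stack and that stack is non-empty. It is a state if every label $(t,\beta)$ in its $\xi$th stack has $t$ accurate and $\beta>\xi$.

For candidates $g\neq h$ of equal length, let $E(g,h)$ be the set of $\xi$ such that $g(\xi)$ is non-empty and $g\restrict(\xi+1)\neq h\restrict(\xi+1)$. Put $g\below h$ if either $g=h$, or else $g$ and $h$ have equal length and
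\begin{enumerate}
\item[(i)] $g(\xi)$ is a final segment of $h(\xi)$ for all $\xi$, and a proper final segment for all $\xi\in E(g,h)$; and
\item[(ii)] the function sending $\xi\in E(g,h)$ to the top of $h(\xi)$ is nearly linear.
\end{enumerate}

Let us check transitivity. Suppose that $g\below h\below k$ are distinct, that $g$ and $h$ first differ at $\alpha$, and that $h$ and $k$ first differ at $\alpha'$. Since stacks only get shorter, $g$ and $k$ first differ at $\min(\alpha,\alpha')$. The part of $E(g,k)$ below $\alpha'$ is contained in $E(g,h)$, and there $h$ agrees with $k$. The rest of $E(g,k)$ is contained in $E(h,k)$. Both (i) and (ii) follow. The other requirements of definition \ref{def:system} are immediate.

Let $G$ be generic for the associated forcing $\Q$ over the classes definable in $\langle V,\in,A\rangle$. Let $M$, $H$ and $\sigma(a)$ be as in \S\,\ref{sec:forcing}. By genericity, accurate approximations of unbounded height occur in $H$, and so $A$ is definable in $M$ from $a$.

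Fix a realization $\cS$ of $M$, and let $\cS_V$ consist of the members of $\cS$ amenable to $V$. It contains $A$ and $H$. We note that $\cS_V$ is a realization of $V$. Indeed, suppose that $X$ is defined over $V$ from classes $\vec Z$ in $\cS_V$. By reflection in $\langle M,\in,\cS\rangle$, there are unboundedly many $\alpha$ for which the same formula defines $X\cap V_\alpha$ over $\langle V_\alpha,\in,\vec Z\cap V_\alpha\rangle$. This structure belongs to $V$, so $X$ is amenable. Replacement follows from amenability and replacement in $\langle M,\in,\cS\rangle$, and $\prec$ provides global choice.

Since $M\models\sigma(a)$, statement (1) implies (2).

\smallskip\noindent\emph{Statement (2) implies (3).}
Let $H'$ be given by lemma \ref{lem:inner}(1), and work in $\langle V,\in,\cS_V\rangle$, to which $H'$ belongs. The class $E(H',H)$ is unbounded. For $\xi$ in this class, let $f(\xi)$ be the top of $H(\xi)$. Every $\omega$-sequence of ordinals is bounded, so $f$ is nearly linear. It follows that the values of $f$ beyond some ordinal form a chain, since otherwise we could choose a forbidden $\omega$-sequence by recursion.

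The deadlines in this chain are unbounded, because $f(\xi)$ has deadline greater than $\xi$. The labels below $(t,\beta)$ have deadlines at most $\height t$, so each label $(t,\beta)$ in the chain lies below another, whose approximation has height at least $\beta$. We therefore have a $<$-chain of accurate approximations of unbounded height. Its union is a structure $\langle V,\in,Z,A\rangle$ with $Z\in\cS_V$. By Tarski's chain argument, applied to the subformulas of $\psi$, this structure satisfies $\psi$.

\smallskip\noindent\emph{Statement (3) implies (1).}
Let $Z$ be as in (3), and suppose that $M\models\varphi(c)$. Choose a name $\tau$ for $c$ and a condition $(h_0,p_0)\in G$ forcing $\varphi(\tau)$, with $h_0$ longer than every state occurring in $\tau$.

The proof of the truth lemma for $\varphi$ uses genericity only for finitely many definable families of dense classes, indexed by tuples of names and conditions. We may combine them into one family $\langle D_d\mid d\in V\rangle$ of dense open classes, definable in $\langle V,\in,A\rangle$. So it suffices to find $H'\below H$ in $\cS$, distinct from $H$ and extending $h_0$, whose filter $G'$ meets every $D_d$. For then $(h_0,p_0)\in G'$ and $\tau^{G'}=c$, and so $\varphi(c)$ holds in the proper inner model $V[G']$ of lemma \ref{lem:inner}(2).

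A \emph{request} is a triple $(h,d,\gamma)$, where $h$ is a state and $\gamma$ is a limit ordinal with $h,d\in V_\gamma$ and $N(h)\of V_\gamma$. Let $h^\gamma$ be the result of extending $h$ by empty stacks to length $\gamma$. Then $N(h^\gamma)=N(h)$, and $h^\gamma$ is full. By lemma \ref{lem:reduction}, there is a $\prec$-least $(k,q)\in\Q_{h^\gamma}$ with $\dom k>\gamma$ such that
$$\{\,r\in\P(h)\mid(k,r\cup q)\in D_d\,\}\text{ is dense in }\P(h).$$
Denote it by $F(h,d,\gamma)$. The function $F$ is definable in $\langle V,\in,A\rangle$, and every $u\in\dom q$ has length greater than $\gamma$. Say that the request is \emph{granted} if $\dom q\of N(H)$ and $q(u)\of b_u$ for all $u\in\dom q$.

We shall build $H'$ by consulting the class $K$ of granted requests. The initial segments of $H'$ must lie in $V$, and the first claim, which uses the full support of our products, ensures this.

\begin{claim}\label{claim:amenable}
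The class $K$ is amenable to $V$.
\end{claim}

Let $X\in V$ be a set of requests, and let $\rho$ bound the lengths of the states $k$ with $(k,q)\in F[X]$. For $u\in N(H\restrict\rho)$, let $\eta(u)$ be the supremum of the lengths of the nodes $q(u)$, over all $(k,q)\in F[X]$ with $u\in\dom q$. A request $(h,d,\gamma)$ can contribute to this supremum only if $h,d,\gamma\in V_{\dom u}$. By \eqref{eq:growth} there are fewer than $\kappa_u$ such requests, and so $\eta(u)<\kappa_u^+$.

The function $\eta$ belongs to $V$. Densely many $p\in\P(H\restrict\rho)$ have $p(u)$ of length at least $\eta(u)$ for all $u$ simultaneously. Hence $\langle b_u\restrict\eta(u)\mid u\in N(H\restrict\rho)\rangle\in V$. From this sequence we can compute $K\cap X$ in $V$, proving claim \ref{claim:amenable}.

\begin{claim}\label{claim:step}
Suppose that $h\below H\restrict\dom h$, that $d\in V$, and that $t$ is an accurate approximation. Then there is a granted request $(h,d,\gamma)$ such that, writing $F(h,d,\gamma)=(k,q)$ and $\beta=\dom k$, we have
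$$H(\xi)=\langle(t,\beta)\rangle\concat k(\xi)\qquad\text{whenever }\gamma\leq\xi<\beta.$$
\end{claim}

We argue by density. Let $(g,p)$ be any condition with $g\supseteq H\restrict\dom h$. Choose $\gamma>\dom g$ such that $(h,d,\gamma)$ is a request, and let $k,q,\beta$ be as in the claim. Extend $g$ to a state $g^*$ of length $\beta$ by using empty stacks up to $\gamma$, and the stack $\langle(t,\beta)\rangle\concat k(\xi)$ at each $\xi\in[\gamma,\beta)$.

Then $k\below g^*$. Indeed, below $\dom h$ we have $h\below g\restrict\dom h$; on $[\dom h,\gamma)$ the stacks of $k$ are empty; and on $[\gamma,\beta)$ they result from removing the one label $(t,\beta)$ from the top. Thus $\dom q\of N(k)\of N(g^*)$. Also $\dom q$ is disjoint from $N(g)$, since its members are longer than $\gamma$. So $p\cup q$ extends trivially to some $p^*\in\P(g^*)$. The condition $(g^*,p^*)$ lies below $(g,p)$, and if it belongs to $G$, then $\gamma$ is as required. Such conditions form a definable class that is dense below the state $H\restrict\dom h$, so $G$ contains one. This proves claim \ref{claim:step}.

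\smallskip
Now work in $\langle V,\in,\cS_V\rangle$, which has the classes $A$, $Z$, $H$, $F$ and $K$. By reflection, there is an unbounded class $C$ of ordinals $\alpha$ such that all subformulas of $\psi$ are absolute between
$$t_\alpha=\langle V_\alpha,\in,Z\cap V_\alpha,A\cap V_\alpha\rangle$$
and $\langle V,\in,Z,A\rangle$. These approximations are accurate and form a $<$-chain.

Starting with $h_0$ and taking unions at limits, we define an increasing sequence of states $h_i\below H\restrict\dom h_i$ for $i\in\Ord$. Given $h_i$, let $\alpha_i$ be the least member of $C$ above $\dom h_i$ and above all earlier $\alpha_j$. Let $\gamma_i$ be least as in claim \ref{claim:step} for $h_i$, the $i$th set $x_i$, and $t_{\alpha_i}$. Put
$$(h_{i+1},q_i)=F(h_i,x_i,\gamma_i)\qquad\text{and}\qquad\beta_i=\dom h_{i+1}.$$
For $j<i$ we have $\beta_j\leq\dom h_i<\alpha_i$, so the labels $(t_{\alpha_i},\beta_i)$ form a chain. At every stage, limits included, $h_i$ agrees with $H$ below $\dom h_0$. Each later non-empty stack of $h_i$ is the corresponding stack of $H$ with its top removed, and that top belongs to the chain. So $h_i\below H\restrict\dom h_i$, and the recursion continues.

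Let $H'=\bigcup_ih_i$. Then $h_0\of H'\below H$, and $H'(\gamma_0)\neq H(\gamma_0)$. For each $i$, the sequence $G_{h_i}$ is $V$-generic for $\P(h_i)$. By the definition of $F$, there is therefore $r\in\P(h_i)$ lying along the branches $b_u$ such that $(h_{i+1},r\cup q_i)\in D_{x_i}$. Since the request $(h_i,x_i,\gamma_i)$ is granted, this condition belongs to $G'$. Thus $G'$ meets every $D_d$, and the proof is complete.
\end{proof}

The assumption that $V=L[a]$ can be removed.

\begin{corollary}\label{cor:universal}
Suppose that $\langle U,\in,A\rangle$ is a countable model of \ZFC\ in the language with a predicate for $A$, and that $\psi$ is a first-order sentence with predicates for $Z$ and $A$. Then $U$ has a class-forcing extension $M$, in which $U$ and $A$ are definable from parameters, with the following property. A realization of $M$ satisfies inner-model reflection if and only if it contains a class $Z$, amenable to $U$, with $\langle U,\in,Z,A\rangle\models\psi$.
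\end{corollary}

\begin{proof}
Pass by Jensen coding to $V=L[r]$, in which $U$ and $A$ are definable. Apply theorem \ref{thm:universal} there, with a predicate coding both $U$ and $A$, to the sentence stating that $Z$ is amenable to $U$ and $\langle U,\in,Z,A\rangle\models\psi$. Every class amenable to $U$ is amenable to $V$, so this gives the desired equivalence.
\end{proof}

For example, the role played by a truth predicate in \cite[theorem 6.1]{BCFHRS} can be turned into an exact characterization.

\begin{corollary}
Every countable model of $\ZFC+V=L$ has a class-forcing extension whose realizations satisfy inner-model reflection exactly when they contain a truth predicate for $L$.
\end{corollary}

\begin{proof}
Let $\psi$ state that $Z$ obeys Tarski's recursive conditions. Any such $Z$ is amenable to $L$, since by reflection $Z\cap L_\alpha$ is the satisfaction relation of $L_\alpha$ for unboundedly many $\alpha$.
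\end{proof}

Corollary \ref{cor:answer} already separates the two reflection principles, because grounds are definable. The separations in \cite[\S\,3]{BCFHRS} use large cardinals, but they can be arranged with definable inner models. We can have this as well.

\begin{corollary}
If \ZFC\ is consistent, then it has a model in which inner-model reflection holds by means of definable inner models, while even lightface ground-model reflection fails.
\end{corollary}

\begin{proof}
Apply theorem \ref{thm:universal} with $a=A=\emptyset$ and with $\psi$ a tautology. Statement (3) holds in the definable realization of $M$, and hence so does inner-model reflection.

Suppose that the sentence $\sigma$ holds in a non-trivial ground $W$, and let $H'\neq H$ be given by lemma \ref{lem:inner}(1). Every sufficiently long active $u\of H$ lies outside $N(H')$, and so $b_u\notin W$. Choose such a $u$ with $\kappa_u$ larger than the forcing leading from $W$ to $M$. Since $\kappa_u^+$ is regular in $M$, one condition in that forcing decides unboundedly many initial segments of $b_u$. So $b_u\in W$, a contradiction.
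\end{proof}

Our results for \GBC\ apply to every countable model of \ZFC, but for \KM\ we have treated only ground models of the form $L[a]$. This suffices for the inexpressibility theorem. We have not shown that the preliminary coding can be performed while preserving a given collection of \KM\ classes, and so we leave the following open.

\begin{question}\rm
Does every countable model of \KM\ have two class-forcing extensions, both satisfying \KM\ and with the same sets, that disagree on inner-model reflection?
\end{question}

\begin{thebibliography}{BCF+20}

\bibitem[Ant18]{Antos}
Carolin Antos.
\newblock Class forcing in class theory.
\newblock In {\em The Hyperuniverse Project and Maximality}. Birkh\"auser, 2018. arXiv:1503.00116.

\bibitem[BCF+20]{BCFHRS}
Neil Barton, Andr\'es Eduardo Caicedo, Gunter Fuchs, Joel David Hamkins, Jonas Reitz, and Ralf Schindler.
\newblock Inner-model reflection principles.
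\newblock {\em Studia Logica}, 108(3):573--595, 2020. Numbering follows arXiv:1708.06669.

\bibitem[BJW82]{BJW}
Aaron Beller, Ronald Jensen, and Philip Welch.
\newblock {\em Coding the Universe}.
\newblock London Mathematical Society Lecture Note Series 47. Cambridge University Press, 1982.

\bibitem[BR21]{BR}
Ari Meir Brodsky and Assaf Rinot.
\newblock A microscopic approach to Souslin-tree construction, Part II.
\newblock {\em Annals of Pure and Applied Logic}, 172, 2021. arXiv:2003.08146.

\bibitem[Ena22]{Enayat}
Ali Enayat.
\newblock Set theory with a proper class of indiscernibles.
\newblock {\em Fundamenta Mathematicae}, 259, 2022. arXiv:2008.07706.

\bibitem[FH09]{FH}
Gunter Fuchs and Joel David Hamkins.
\newblock Degrees of rigidity for Souslin trees.
\newblock {\em Journal of Symbolic Logic}, 74(2):423--454, 2009.

\bibitem[FHR15]{FHR}
Gunter Fuchs, Joel David Hamkins, and Jonas Reitz.
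\newblock Set-theoretic geology.
\newblock {\em Annals of Pure and Applied Logic}, 166(4):464--501, 2015.

\bibitem[Fri00]{Friedman}
Sy D. Friedman.
\newblock {\em Fine Structure and Class Forcing}.
\newblock De Gruyter, 2000.

\bibitem[HKS18]{HKS}
Peter Holy, Regula Krapf, and Philipp Schlicht.
\newblock Characterizations of pretameness and the Ord-cc.
\newblock {\em Annals of Pure and Applied Logic}, 169, 2018. arXiv:1710.10825.

\bibitem[Jec03]{Jech}
Thomas Jech.
\newblock {\em Set Theory}.
\newblock Springer, third edition, 2003.

\bibitem[Kun78]{Kunen}
Kenneth Kunen.
\newblock Saturated ideals.
\newblock {\em Journal of Symbolic Logic}, 43(1):65--76, 1978.

\bibitem[MM75]{MM}
Wiktor Marek and Andrzej Mostowski.
\newblock On extendability of models of ZF set theory to the models of Kelley-Morse theory of classes.
\newblock In {\em Logic Conference, Kiel 1974}, Lecture Notes in Mathematics 499. Springer, 1975.

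\bibitem[VW01]{VW}
John Vickers and Philip Welch.
\newblock On elementary embeddings from an inner model to the universe.
\newblock {\em Journal of Symbolic Logic}, 66(3):1090--1116, 2001.

\end{thebibliography}

\end{document}
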